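\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand\mc[1]{\mathcal{#1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}_2}
\newcommand\RP{\mathbb{R}P}
\newcommand\CP{\mathbb{C}P}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Arf{\operatorname{Arf}}
\newcommand\wt{\operatorname{wt}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{The smoothable structures on a spherical space form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the image of the forgetful map $\mc{S}^{Diff}(X)\to\mc{S}^{Top}(X)$ for a spherical space form $X$ with any fundamental group, in all dimensions $n\geq5$ apart from a bounded number near each power of $2$. For example, if $n\geq 46$ is even and is not of the form $2^k-2$ or $2^k$, then every smooth free involution on a homotopy $n$-sphere is topologically conjugate to the antipodal map. In every even dimension $n\geq 6$, at most two of the $2^{n/2-1}$ topological manifolds homotopy equivalent to $\RP^n$ are smoothable.
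\end{abstract}

\section{Introduction}
Let $X$ be a closed smooth manifold of dimension $n\geq5$ with fundamental group $\pi$ and orientation character $w$. For $Cat=Diff$ or $Top$, the structure set $\mc{S}^{Cat}(X)$ consists of the classes $[N,f]$ of simple homotopy equivalences $f:N\to X$ from $Cat$-manifolds. The two surgery exact sequences are related by forgetful maps:
\[
\begin{array}{ccccccc}
L_{n+1}(\pi,w)&\longrightarrow&\mc{S}^{Diff}(X)&\stackrel{\eta}{\longrightarrow}&[X,G/O]&\stackrel{\theta}{\longrightarrow}&L_n(\pi,w)\\[2pt]
\|&&\downarrow{\scriptstyle F}&&\downarrow{\scriptstyle F}&&\|\\[2pt]
L_{n+1}(\pi,w)&\longrightarrow&\mc{S}^{Top}(X)&\stackrel{\eta}{\longrightarrow}&[X,G/Top]&\stackrel{\theta}{\longrightarrow}&L_n(\pi,w).
\end{array}
\]
We add normal invariants by Whitney sum. A topological structure $[N,f]$ is \emph{smoothable} if it lies in the image of $F$. By smoothing theory \cite{KS} this holds if and only if $\eta([N,f])$ lies in the subgroup $F[X,G/O]$.

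Crowley \cite{Cr} calculated $F$ for $X=S^p\times S^q$ and showed that the smoothable structures need not form a subgroup of $\mc{S}^{Top}(X)$. In that case the normal invariants split as a sum of homotopy groups. In this paper we identify the smoothable structures for another classical family, where there is no such splitting and $[X,G/O]$ is unknown. By a \emph{space form} we mean a closed smooth manifold $X$ of dimension $n\geq5$, with $\pi\neq1$, whose universal cover is a homotopy sphere.

A Sylow $2$-subgroup $P$ of $\pi$ is cyclic or generalised quaternion. Put $d=\lfloor n/2\rfloor$ in the first case and $d=\lfloor n/4\rfloor$ in the second. Let $E$ be the union of the sets
\[
E_1=\{1\},\quad E_3=\{7,\dots,10\},\quad E_4=\{15,\dots,22\},\quad E_k=\{2^k-1,2^k\}\ \ (k=2\text{ or }k\geq5).
\]
We call $X$ \emph{exceptional} if $P\neq1$ and $d\in E$. Thus $\RP^n$ is exceptional when
\begin{equation}\label{exc}
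6\leq n\leq 9,\qquad 14\leq n\leq21,\qquad 30\leq n\leq45,\qquad\text{or}\quad 2^k-2\leq n\leq2^k+1\ \ (k\geq6).
\end{equation}

We start with $\RP^n$, that is, with free involutions on homotopy spheres. Up to homeomorphism there are $2^{d-1}$ topological manifolds homotopy equivalent to $\RP^n$ if $n$ is even, and $2^d$ if $n\equiv1$ mod $4$. If $n\equiv3$ mod $4$ there are $2^{d-1}$ for each absolute value of the Browder--Livesay invariant \cite{LdM,Wa,KS}.

\begin{Theorem}\label{rpthm}
Let $n\geq5$ be a dimension not listed in $(\ref{exc})$.
\begin{enumerate}
\item If $n$ is even, every closed smooth manifold homotopy equivalent to $\RP^n$ is homeomorphic to $\RP^n$.
\item If $n\equiv1$ mod $4$, these smooth manifolds fall into exactly two homeomorphism types.
\item If $n\equiv3$ mod $4$, they fall into exactly one homeomorphism type for each absolute value of the Browder--Livesay invariant.
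\end{enumerate}
\end{Theorem}

The second type in (2) is the quotient of the Brieskorn sphere $z_0^3+z_1^2+\dots+z_{d+1}^2=0$ by the involution which changes the signs of $z_1,\dots,z_{d+1}$; see \cite{Gi,LdM}. The types in (3) are those constructed by L\'opez de Medrano \cite{LdM}. So in these dimensions the smooth involutions found in the 1960s form a complete list up to topological conjugacy.

\begin{Theorem}\label{excthm}
In each dimension listed in $(\ref{exc})$, either the conclusion of Theorem \ref{rpthm} holds or the number of homeomorphism types given there is exactly doubled. It is doubled for $6\leq n\leq9$, for $14\leq n\leq21$ and for $n=30,31,62,63,126,127$.
\end{Theorem}

For general $\pi$ we use Sullivan's splitting $(G/O)_{(p)}\simeq BSO_{(p)}\times C_p$, where $C_p$ is the cokernel of $J$ space and the first factor is included by a solution $\alpha_p$ of the Adams conjecture. The group $[X,C_p]$ is the inaccessible part of $[X,G/O]$. Our main result says that it does not affect smoothability. For odd $p$ this is classical, so the content is at $p=2$.

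\begin{Theorem}\label{main1}
If the space form $X$ is not exceptional, then $F[X,C_p]=0$ for every prime $p$. If $X$ is exceptional, then $F[X,C_2]$ has order at most $2$ when $P$ is cyclic and at most $16$ when $P$ is quaternion.
\end{Theorem}

An oriented real representation $V$ of $\pi$ defines a flat bundle over $X$. Let $\gamma_p(V)\in[X,G/Top]_{(p)}$ be the image of its stable class under $F\circ\alpha_p$.

\begin{Theorem}\label{main2}
Let $X$ be a space form which is not exceptional.
\begin{enumerate}
\item A structure $[N,f]\in\mc{S}^{Top}(X)$ is smoothable if and only if, for each prime $p$ dividing $|\pi|$, the $p$-primary part of $\eta([N,f])$ is $\gamma_p(V)$ for some oriented real representation $V$ of $\pi$.
\item The $2$-primary part of $F[X,G/O]$ has order at most $|P|^r$, where $r$ is the number of non-trivial irreducible real representations of $P$.
\end{enumerate}
For exceptional $X$ the bound in $(2)$ holds after multiplication by $2$ if $P$ is cyclic and by $16$ if $P$ is quaternion.
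\end{Theorem}

The bound in (2) does not depend on $n$. By comparison, if $\pi=P$ then $[X,G/Top]$ has order at least $|P|^{\lfloor n/4\rfloor}$.

\begin{Remark}
We do not decide which alternative of Theorem \ref{excthm} holds in the remaining exceptional dimensions. This is a Kervaire invariant one problem for stable maps $\RP^n\to S^0$, and the theorem of Hill, Hopkins and Ravenel \cite{HHR} does not apply to it directly. Nor do we calculate the fibres of $F$.
\end{Remark}

We end the introduction with an account of earlier work. In Section \ref{rpsec} we deduce Theorems \ref{rpthm} and \ref{excthm} from Theorem \ref{main2}. Section \ref{prelimsec} collects what we need from surgery theory and gives a criterion, in terms of the Adams spectral sequence, for Kervaire classes to vanish. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{proofsec}, using a calculation over the Steenrod algebra which is carried out in Section \ref{extsec}.

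\subsection{Earlier work on the image of $F$}
The topological side is well understood: see \cite{LdM,Wa} for involutions and \cite{Wa,MW} for lens spaces. Smooth space forms were constructed for all admissible groups by Madsen, Thomas and Wall \cite{MTW}. Exotic smooth involutions go back to Hirsch and Milnor \cite{HM}, and Giffen \cite{Gi} studied the normal invariants of the Brieskorn examples. Weinberger \cite{We} proved in general that the image of $F$ contains a subgroup of finite index. This gives no information about the finite groups at issue here. Recent explicit calculations, such as \cite{Ka} for $\RP^7$ and \cite{KM} for $\CP^m\times D^k$, concern low dimensions.

The closest earlier work is on the characteristic classes of smooth normal maps. Brumfiel, Madsen and Milgram \cite{BMM} showed that the smooth Kervaire classes are generated by those in degrees $2^k-2$. Stolz \cite{St} proved a vanishing theorem for the Kervaire obstruction of tangential normal maps to complex projective spaces. Kitada \cite{Ki1,Ki2,Ki3} proved an analogue for real projective spaces, and showed for lens spaces that the Kervaire classes of tangential normal maps vanish in a range of degrees. The cyclic case of Proposition \ref{kervprop} overlaps with these results. The idea of killing Kervaire classes by relations among secondary operations, which is what Section \ref{extsec} amounts to, comes from this work of Stolz and Kitada.

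Our use of Wu bordism and Adams filtration follows Browder \cite{Bro} and Brown \cite{Brn}. The real case of Lemma \ref{extlem} is a finite-dimensional version of a small part of the calculation in \cite{LDMA}. The signature classes on $SG$ were evaluated by Brumfiel and Madsen \cite{BM}, and Proposition \ref{sigprop} is closely related to their results; we give a direct proof by complex bordism. To our knowledge the classifications in Theorems \ref{rpthm} and \ref{main2} are new.

\section{The smoothable structures on $\RP^n$}\label{rpsec}
In this section we prove Theorems \ref{rpthm} and \ref{excthm}. For a closed even-dimensional manifold $M$ and a normal invariant $u$ on $M$, write $\Arf(M,u)\in\Z_2$ for the Kervaire invariant of the associated normal map. It is additive in $u$; see Section \ref{prelimsec}. With $d=\lfloor n/2\rfloor$, the topological classification of \cite[\S14D]{Wa}, \cite{LdM} and \cite{KS} reads as follows.
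\begin{itemize}
\item The group $[\RP^n,G/Top]$ has order $2^d$. The surgery obstruction $\theta(u)$ is zero if $n\equiv1$ mod $4$, and is $\Arf(\RP^{2d},u)$ otherwise.
\item The map $\eta$ is injective on $\mc{S}^{Top}(\RP^n)$ unless $n\equiv3$ mod $4$. In that case the Browder--Livesay invariant, suitably normalised, maps each non-empty fibre bijectively to $\Z$.
\item Every self-equivalence of $\RP^n$ is homotopic to the identity or to a reflection. A reflection fixes the topological normal invariants and changes the sign of the Browder--Livesay invariant.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{rpthm}]
Let $I=F[\RP^n,G/O]$. By Theorem \ref{main2}(2) we have $|I|\leq2$. Lemma \ref{blem} below gives $b\in[\RP^n,SG]$ with $\Arf(\RP^{2q},b)=1$ for $1\leq q\leq d$. Hence $I=\{0,F(b)\}$. Both elements are normal invariants of structures when $n\equiv1$ mod $4$, and only $0$ is otherwise. The three statements now follow from the facts above.
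\end{proof}

\begin{proof}[Proof of Theorem \ref{excthm}]
Now $|I|$ is $2$ or $4$. For $n\not\equiv1$ mod $4$, the homomorphism $\theta$ is non-zero on $F(b)$, so its kernel has index two in $I$. This proves the first assertion.

Suppose that $3\leq m\leq d$ and that a class $\vartheta\in\pi^s_{2m}$ of Kervaire invariant one extends from the bottom cell to a stable map $\CP^d/\CP^{m-1}\to S^0$. Pull it back along $\RP^n\to\CP^d$ to a stable map $g$, and put $u=1+g\in[\RP^n,SG]$. Then $\Arf(\RP^{2m},u)=1$ and $\Arf(\RP^2,u)=0$. So $F(u)\notin\{0,F(b)\}$ and $|I|=4$.

When $d=m$ there is nothing to extend, and $\vartheta$ exists for $2m=6,14,30,62,126$; see \cite{BJM,LWX} for the last two cases. For the other dimensions we work at the prime $2$ and use the relations $\eta\nu=0$, $\eta\sigma^2=0$, $\sigma\nu=0$ and $\pi_{12}^s=0$ in the stable stems \cite{To}. The class $\nu^2$ extends over $\CP^4/\CP^2=S^6\cup_\eta e^8$.

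It remains to extend $\sigma^2$ over $\CP^{10}/\CP^6$. The obstruction is the composite of $\sigma^2$ with the attaching map $\Sigma^{-1}(\CP^{10}/\CP^7)\to S^{14}$. Eight times the Hopf bundle over $\CP^2$ is $2$-locally fibre homotopy trivial, so the source is $S^{15}\vee(S^{17}\cup e^{19})$. The obstruction vanishes on $S^{15}$ because $\eta\sigma^2=0$. On the other summand the composite with a single factor $\sigma$ already vanishes, because $\sigma\nu=0$ and $\pi_{12}^s=0$.
\end{proof}

\section{Surgery preliminaries}\label{prelimsec}
In this section we recall the structure of $G/Top$ and $G/O$, and then relate Kervaire invariants to Adams filtration. Cohomology has coefficients in $\F$ unless others are shown, and $\mc{A}$ is the mod $2$ Steenrod algebra.

By \cite{RS,BMM,MS} there are classes $k_{4i+2}\in H^{4i+2}(G/Top)$ and $\ell_{4i}\in H^{4i}(G/Top;\Z_{(2)})$ which identify $(G/Top)_{(2)}$ with a product of Eilenberg--Mac Lane spaces. The total classes $k$ and $\ell$ satisfy
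\begin{equation}\label{sum}
k(u\oplus u')=k(u)+k(u'),\qquad \ell(u\oplus u')=\ell(u)+\ell(u')+8\,\ell(u)\ell(u').
\end{equation}
Moreover $\Arf(M,u)=\langle v(M)^2k(u),[M]\rangle$, where $v(M)$ is the total Wu class. Every mod $2$ homology class is represented by a smooth manifold. So for a finite complex $Y$ and $u\in[Y,G/Top]$, induction on the degree shows that $k(u)=0$ if $\Arf(M,\phi^*u)=0$ for all singular manifolds $\phi:M\to Y$ of even dimension at most $\dim Y$.

We use the following facts about $C_p$; see \cite[Ch.~5]{MM} and \cite[Ch.~V]{May}.
\begin{enumerate}
\item[(C1)] The space $C_p$ is the fibre of an $H$-map $(G/O)_{(p)}\to(BSO_\otimes)_{(p)}$ whose composite with $\alpha_p$ is an $H$-equivalence. So $\alpha_p$ induces a group isomorphism
\[ [Y,BSO]_{(p)}\cong[Y,G/O]_{(p)}/[Y,C_p]. \]
\item[(C2)] The map $C_p\to (G/O)_{(p)}$ lifts to an $H$-map to $SG_{(p)}$, and the reduced $p$-local complex $K$-theory of $C_p$ vanishes. For odd $p$, the map $C_p\to(G/Top)_{(p)}$ is null-homotopic.
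\item[(C3)] The space $C_2$ is $5$-connected, with $\pi_6(C_2)=\Z_2$ and $\pi_7(C_2)=0$. In particular $H^7(C_2)=Sq^1H^6(C_2)$.
\end{enumerate}

For connected $Y$ we write elements of $[Y,SG]$ as units $u=1+g$ in stable cohomotopy, where $g:Y\to S^0$ is a based stable map. Whitney sum becomes multiplication. The cofibre of $g$ is the Thom spectrum of the spherical fibration $\xi_u$ over $\Sigma Y$ with clutching function $u$. Hence $g$ has Adams filtration at least $2$ if and only if the Stiefel--Whitney classes of $\xi_u$ vanish. In that case $g$ has a class
\[ c(u)\in\Ext^{2,2}_{\mc{A}}(\F,\tilde H^*Y). \]
This class is additive in $u$, since a product $gg'$ has filtration at least $4$.

Next we recall Brown's description of the Kervaire invariant \cite{Brn}; see also \cite{BMM}. Fix $q\geq1$ and put $K=K(\Z_2,q)$. Let $MW$ be the Thom spectrum over the fibre of the Wu class $v_{q+1}:BO\to K(\Z_2,q+1)$. A closed smooth manifold $M^{2q}$ has a collapse map $\rho:S^{2q}\to M^\nu$ to the Thom spectrum of its stable normal bundle, and it admits a Wu orientation $o:M^\nu\to MW$. For $y\in H^q(M)$ consider the composite
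\begin{equation}\label{form}
S^{2q}\stackrel{\rho}{\longrightarrow}M^\nu\longrightarrow M^\nu\wedge M_+\stackrel{o\wedge y}{\longrightarrow}MW\wedge K.
\end{equation}
Applying a suitable fixed homomorphism $\pi_{2q}(MW\wedge K)\to\Z_4$ gives a quadratic refinement of the cup product on $H^q(M)$. Its Brown invariant lies in $\Z_8$, is congruent to $\dim H^q(M)$ mod $2$, and defines a homomorphism $\beta:\pi_{2q}(MW)\to\Z_8$.

A degree one normal map $M'\to M$ with target bundle $\nu$ determines another map $\rho':S^{2q}\to M^\nu$. The form of $M'$ is the orthogonal sum of two forms. One is the form on $H^q(M)$ given by (\ref{form}) with $\rho'$ in place of $\rho$. The other is the form on the surgery kernel, whose Brown invariant is four times the Kervaire invariant.

\begin{Lemma}\label{wulem}
An element of $\pi_{2q}(MW)$ of Adams filtration at least $3$ is zero, as is an element of $\pi_{2q}(MW\wedge K)$ of filtration at least $2$. Moreover $\Ext^{1,t}_{\mc{A}}(H^*MW,\F)=0$ for $t\leq q$.
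\end{Lemma}

\begin{proof}
Through degree $2q$, the only non-zero stable homotopy groups of $K$ are $\pi^s_q(K)\cong\pi^s_{2q}(K)\cong\Z_2$ \cite{Brn}. The fibration over $BO$ which defines $MW$ has fibre $K$. Apply $\Sigma^\infty_+$ fibrewise, take the fibre of the augmentation to the sphere spectrum, and pass to its fibrewise connective covers. On Thom spectra this gives maps
\[ T_3\to T_2\to T_1\to MW \]
in which $T_3$ is $2q$-connected and the cofibres are $\Sigma^{2q}H\F\wedge MO$, $\Sigma^qH\F\wedge MO$ and $MO$. Each cofibre is a product of mod $2$ Eilenberg--Mac Lane spectra. An element of filtration at least $3$ is a composite of three maps which vanish in cohomology. It therefore lifts to $T_3$, and so is zero. For $MW\wedge K$ use the connective covers of $\Sigma^\infty K$ in the same way; there are now two cofibres.

Since $v_{q+1}\neq0$ in $H^*(BO)$, the Serre exact sequence shows that $H^*MO\to H^*MW$ is an isomorphism in degrees at most $q$. The last statement follows because $H^*MO$ is free over $\mc{A}$.
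\end{proof}

\begin{Lemma}\label{arflem}
Let $u=1+g\in[M^{2q},SG]$, where $g$ has Adams filtration at least $2$. Then $4\Arf(M,u)=\beta(o_*(g\rho))$ in $\Z_8$.
\end{Lemma}

\begin{proof}
The normal map of $u$ has $\rho'=u\rho=\rho+g\rho$. (The opposite convention replaces $u$ by $u^{-1}$, which has the same Kervaire invariant.) By Lemma \ref{wulem} the composite (\ref{form}) is unchanged when $g\rho$ is added to $\rho$. So $\rho$ and $\rho'$ give the same form on $H^q(M)$, and $4\Arf(M,u)=\beta(o_*\rho')-\beta(o_*\rho)$.
\end{proof}

\begin{Lemma}\label{blem}
There is $b\in[\RP^n,SG]$ with $\Arf(\RP^{2q},b)=1$ whenever $2\leq2q\leq n$.
\end{Lemma}

\begin{proof}
Let $t$ be the stable cohomotopy class of the double covering $S^n\to\RP^n$, that is, the transfer of $1$. Put $b=1+2(t-2)$. Both $2$ and $t-2$ have positive Adams filtration, so Lemma \ref{arflem} gives
\[ 4\Arf(\RP^{2q},b)=2\beta(S^{2q})-4\beta(\RP^{2q}). \]
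Here $\beta(S^{2q})=0$ because $H^q(S^{2q})=0$, and $\beta(\RP^{2q})$ is odd.
\end{proof}

Let $h_i\in\Ext^{1,2^i}_{\mc{A}}(\F,\F)$ be the usual classes, and let $H$ be a finite $\mc{A}$-module which vanishes above degree $D$. We call an element of $\Ext^{2,2}_{\mc{A}}(\F,H)$ \emph{$D$-negligible} if it is a sum of products $h_ih_jy$, where $y\in H$ is annihilated by all Steenrod operations of positive degree and $D\leq2^{j+1}-4$.

\begin{Corollary}\label{negcor}
Let $Y$ be a connected finite complex of dimension at most $D$. Let $u=1+g\in[Y,SG]$, where $g$ has filtration at least $2$. If $c(u)$ is $D$-negligible, then $k(u)=0$.
\end{Corollary}

\begin{proof}
Let $\phi:M^{2q}\to Y$ be a singular manifold with $2q\leq D$, and let $h_ih_jy$ be a term of $c(u)$. Then $y$ has degree $2^i+2^j-2$. Atiyah duality and $o$ carry $\phi^*y$ to a class $\bar y\in\Ext^{0,*}_{\mc{A}}(H^*MW,\F)$ of degree $2q-2^i-2^j+2$. The product $h_i\bar y$ has internal degree $2q-2^j+2$. This is at most $q$, since $q\leq 2^j-2$. So $h_i\bar y=0$ by Lemma \ref{wulem}.

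By naturality of the Adams spectral sequence, $o_*((\phi^*g)\rho)$ therefore has filtration at least $3$. Lemmas \ref{wulem} and \ref{arflem} give $\Arf(M,\phi^*u)=0$.
\end{proof}

\section{The proofs of Theorems \ref{main1} and \ref{main2}}\label{proofsec}
We first treat linear space forms of $2$-groups. Let $P\neq1$ be a cyclic or generalised quaternion $2$-group, regarded as a subgroup of $S^3$. Let $B^n$ be the $n$-skeleton of the standard periodic cell structure on $BP=S^\infty/P$. Then $B^{4i-1}=S^{4i-1}/P$, and $B^{4i}$ is obtained from it by attaching one cell along the covering map. We consider the pairs $(P,n)$ which arise from space forms: $n\geq5$, with $n$ odd unless $P=\Z_2$, and $n\equiv3$ mod $4$ if $P$ is quaternion.

Let $e\in H^4(BP)$ be the Euler class pulled back from $BS^3$, so that $Sq(e)=e+e^2$. Then $H^*(BP)$ is free over $\F[e]$ on classes of degree at most $3$, and $H^*(B^n)$ is its truncation above degree $n$. The operation $Sq^1$ vanishes in even degrees, since $H^*(BP;\Z)$ is concentrated in even degrees.

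\begin{Lemma}\label{swlem}
Let $u\in[B^n,C_2]$ and let $w_j$, $j>0$, be the first non-zero Stiefel--Whitney class of $\xi_u$. Then $j$ is a power of $2$ and $j>n-3$. If $P=\Z_2$ or $n\equiv3$ mod $4$, then $j>n$.
\end{Lemma}

\begin{proof}
Regard $w_j$ as an element of $H^{j-1}(B^n)$. The index $j$ is a power of $2$ because the $Sq^{2^i}$ generate $\mc{A}$. The class $w_j$ is pulled back from $C_2$. So (C3) and the vanishing of $Sq^1$ on $H^6(B^n)$ give $j\geq16$.

Over a suspension the Wu formula reads $Sq^aw_b=\binom{b-1}{a}w_{a+b}$ for $a\leq b$. Hence
\[ Sq^4w_j=w_{j+4}=Sq^{j/2}w_{j/2+4}=0,\qquad Sq^1w_j=w_{j+1}=Sq^{j/2}w_{j/2+1}=0. \]
Now $w_j=ze^s$, where $z\neq0$ has degree $3$ and $s$ is odd. So $Sq^4w_j=ze^{s+1}$, which forces $j+3>n$. If $n\equiv3$ mod $4$ this gives $j>n$. If $P=\Z_2$, then $Sq^1w_j=0$ forces $j>n$.
\end{proof}

\begin{Proposition}\label{kervprop}
The homomorphism $k:[B^n,C_2]\to H^*(B^n)$ is zero if $d\notin E$. For any $d$, its image has order at most $2$ if $P$ is cyclic and at most $16$ if $P$ is quaternion.
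\end{Proposition}

\begin{proof}
If $P$ is cyclic, $H^{4i+2}(BP)$ restricts injectively to the subgroup $\Z_2$. If $P$ is quaternion, every element of $H^{4i+2}(BP)$ is $a^2e^i$ for a unique $a\in H^1(BP)$. Since $P$ is generated by two subgroups isomorphic to $Q_8$, these two subgroups together detect $H^{4i+2}(BP)$. It is therefore enough to treat $P=\Z_2$, with the bound $2$, and $P=Q_8$, with the bound $4$.

Put $D=2d$ for $\Z_2$ and $D=4d+2$ for $Q_8$. The class $k(u)$ is determined by its restriction to $B^D$. By Lemma \ref{swlem} the Stiefel--Whitney classes of $\xi_u$ vanish over $\Sigma B^D$. So $c(u)\in\Ext^{2,2}_{\mc{A}}(\F,\tilde H^*B^D)$ is defined, and by (C3) it restricts to zero on $B^2$.

Let $P=\Z_2$. If $d\notin E$, then $c(u)$ is $D$-negligible by Lemma \ref{extlem} below, and $k(u)=0$ by Corollary \ref{negcor}. If $d\in E$ and $d+1$ is not a power of $2$, the same two results show that $k$ vanishes on a subgroup of index at most $2$. If $d+1$ is a power of $2$, then $d-1\notin E$. So $k(u)$ vanishes below degree $D$ and lies in $H^D(B^n)\cong\F$.

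Let $P=Q_8$. The binary tetrahedral group gives a diffeomorphism $\tau$ of $B^n$ of order $3$. The map $1+\tau^*$ is zero in degrees $0$ and $3$ mod $4$, and is bijective in degrees $1$ and $2$ mod $4$. Its image in $\tilde H^*B^D$ is the sum of two copies of the second module of Section \ref{extsec}, one for each element $a$ of a basis of $H^1(BQ_8)$. Put $u'=u^{-1}\cdot\tau^*u$. Then $c(u')=(1+\tau^*)c(u)$ has coefficients in this image, and $k(u')=(1+\tau^*)k(u)$ vanishes only if $k(u)$ does. Now argue as for $\Z_2$, applying Lemma \ref{extlem} to both summands and using $H^D(B^n)\cong\F^2$.
\end{proof}

\begin{Proposition}\label{sigprop}
If $u\in[B^n,C_2]$ and $k(u)=0$, then $F(u)=0$ in $[B^n,G/Top]$.
\end{Proposition}

\begin{proof}
We prove that $\ell_{4i}(u)=0$ by induction on $i$. By (C3) we may assume $8\leq4i\leq n$. Put $Y=B^{4i-1}$, a closed stably complex manifold. The group $[Y,G/Top]$ is a finite $2$-group, so $F(u)|Y$ is null-homotopic by induction. A choice of null-homotopy factors $F(u)|B^{4i}$ through an element $a\in\pi_{4i}(G/Top)=\Z$. Changing the null-homotopy on the top cell of $Y$ changes $a$ by an arbitrary multiple of $|P|$. So it suffices to show that $|P|$ divides $a$.

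The group $MU_{4i-1}(B^{4i})$ is finite. Hence there are an integer $t>0$, a connected stably complex manifold $W$ whose boundary consists of $t$ copies of $Y$, and a map $W\to B^{4i}$ which is the inclusion on each copy. This map has degree $t/|P|$ on the $4i$-cell. The pullback of $u$ defines a smooth normal map $(W',tY')\to(W,tY)$ with target bundle $\nu_W$. We give $W'$ and $Y'$ the induced stably complex structures.

The chosen null-homotopy defines a topological normal bordism $Z\to Y\times[0,1]$ from $Y'\to Y$ to the identity. Then $W'\cup tZ\to W$ is a normal map relative to the boundary, with surgery obstruction $\pm at/|P|$. So the closed manifold $T=W'\cup tZ\cup-W$ has signature
\begin{equation}\label{sig}
\sigma(T)=\pm8at/|P|.
\end{equation}

Choose stably complex null-bordisms $A$ of $Y$ and $A'$ of $Y'$, and form the closed manifolds
\[ \hat W=W\cup-tA,\qquad \hat W'=W'\cup-tA',\qquad \hat Z=A'\cup Z\cup-A. \]
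We claim that $[\hat W']-[\hat W]\in t\cdot MU_{4i}$. The $\Z_t$-manifold $W$ defines a class $\mu\in\pi_{4i}(B^{4i}_+\wedge MU;\Z_t)$. Write $u=1+g$. In $\pi_{4i}(MU;\Z_t)=MU_{4i}/t$ we have $[\hat W']-[\hat W]=(g\wedge1)_*\mu$. By (C2) the map $g$ is zero in complex $K$-theory, so this class maps to zero in $K_{4i}(MU)/t$. By the Hattori--Stong theorem \cite{Ha}, the Hurewicz map $MU_{4i}\to K_{4i}(MU)$ is split injective, and the claim follows. After adding a closed component to $A'$ we may thus assume that $[\hat W']=[\hat W]$ in $MU_{4i}$.

Novikov additivity now gives
\[ \sigma(T)=\sigma(\hat W')-\sigma(\hat W)+t\,\sigma(\hat Z)=t\,\sigma(\hat Z). \]
In view of (\ref{sig}), it remains to prove that $8$ divides $\sigma(\hat Z)$.

Let $\zeta$ be the stable complex bundle on $\hat Z$ which is the normal bundle on $A$ and $A'$ and the pullback of $\nu_Y$ on $Z$. The analogous bundle on $T$ is pulled back from $W$, and $H_{4i}(W;\Z)=0$. So in $H_{4i}(BU;\Z)$ we have
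\[ 0=[T]=[\hat W']-[\hat W]+t[\hat Z,\zeta]=t[\hat Z,\zeta]. \]
Hence all Chern numbers of $\zeta$ vanish.

The target bundle of the normal bordism $Z$ is fibre homotopy equivalent to $\nu_Y\times[0,1]$, by an equivalence which is the identity at one end and is given by $u$ at the other. So, as a spherical fibration, $\nu_{\hat Z}$ is the sum of $\zeta$ and the pullback of $\pm\xi_u$ along the map $\hat Z\to\Sigma Y$ which sends $A$ and $A'$ to the two poles. Since $2i\leq n-3$, Lemma \ref{swlem} shows that $\nu_{\hat Z}$ and $\zeta$ have the same Stiefel--Whitney classes through degree $2i$. Therefore $v_{2i}(\hat Z)$ is the reduction of an integral polynomial $\omega$ in the Chern classes of $\zeta$. By van der Blij's lemma, $\sigma(\hat Z)\equiv\langle\omega^2,[\hat Z]\rangle=0$ mod $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The case of odd $p$ is part of (C2). The group $[X,G/Top]$ is finite, and its order involves only primes dividing $|\pi|$. So we may assume $p=2$ and $P\neq1$.

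Let $X_P\to X$ be the covering with fundamental group $P$. If $n$ is even, choose a homotopy equivalence $B^n=\RP^n\to X_P=X$. If $n$ is odd, the map $X_P\to BP$ is $n$-connected, so $B^n\to BP$ lifts to a map $B^n\to X_P$. This lift is an isomorphism on cohomology below degree $n$. In both cases the transfer shows that $B^n\to X$ is injective on even-dimensional cohomology with coefficients in $\F$ or $\Z_{(2)}$. It is therefore injective on $[-,G/Top]_{(2)}$, and $F[X,C_2]$ embeds in $F[B^n,C_2]$. The theorem follows from Propositions \ref{kervprop} and \ref{sigprop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $p$ divide $|\pi|$, and let $S$ be a Sylow $p$-subgroup, embedded in $S^3$. We first show that $RO(S)_{(p)}\to KO(X_S)_{(p)}$ is onto. Consider the terms of total degree zero in the $p$-local Atiyah--Hirzebruch spectral sequence of $X_S$. Those in filtration $4i$ are generated by the $i$th power of the integral Euler class. They are realised by virtual real representations of $S^3$. Those in filtrations $8i+1$ and $8i+2$ occur only for $p=2$. They are products of the generator in filtration $8i$ with the classes of flat real and complex line bundles respectively. So all terms are realised by virtual representations.

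The transfer $KO(X_S)_{(p)}\to KO(X)_{(p)}$ is onto, because the transfer of $1$ is a unit, and it corresponds to induction of representations. Hence $RO(\pi)_{(p)}\to KO(X)_{(p)}$ is onto. As $\widetilde{KO}(X)$ is finite, every element of $[X,BSO]_{(p)}$ is the class of an oriented representation. By (C1) and Theorem \ref{main1},
\[ F[X,G/O]_{(p)}=F\alpha_p[X,BSO]_{(p)}, \]
and this proves (1).

For (2) and the final statement we may replace $X$ by $X_P$, since restriction is injective on $[-,G/Top]_{(2)}$. By the first paragraph, $[X_P,BSO]_{(2)}$ is generated by $r$ elements. By (C1) so is $F[X_P,G/O]/F[X_P,C_2]$. Put $m=|P|$. By (\ref{sum}), the $m$-fold Whitney sum of any $u$ has $k=0$ and
\[ \ell=\sum_{j\geq1}\binom mj8^{j-1}\ell(u)^j=0, \]
because every coefficient is divisible by $m$. So $[X_P,G/Top]$ has exponent dividing $m$, and the quotient above has order at most $m^r$. Theorem \ref{main1} bounds $F[X_P,C_2]$.
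\end{proof}

\section{A calculation over the Steenrod algebra}\label{extsec}
In this section we prove the lemma used in Proposition \ref{kervprop}. Fix $d\geq0$. We consider two modules $H$, labelled by $\epsilon=1$ and $\epsilon=2$.
\begin{itemize}
\item For $\epsilon=1$, let $H=\tilde H^*(\RP^{2d})$, with $x$ the class of degree $1$. Put $m_r=x^{2r}$ for $r\geq1$.
\item For $\epsilon=2$, let $H$ have basis $ae^r$ and $m_r=a^2e^r$ for $0\leq r\leq d$. Here $|a|=1$, $|e|=4$, $Sq(a)=a+a^2$, $Sq(a^2)=a^2$ and $Sq(e)=e+e^2$.
\end{itemize}
In both cases $m_r$ has degree $2^\epsilon(r+1)-2$, and the top degree of $H$ is $D=2^\epsilon(d+1)-2$. Let $U$ be the kernel of $\Ext^{2,2}_{\mc{A}}(\F,H)\to\Ext^{2,2}_{\mc{A}}(\F,H/H^{>2})$.

\begin{Lemma}\label{extlem}
If $d\notin E$, every element of $U$ is $D$-negligible. If $d\in E$ and $d+1$ is not a power of $2$, the $D$-negligible elements have index at most $2$ in $U$.
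\end{Lemma}

\begin{proof}
We use Adams' theorem \cite[Theorem 2.5.1]{Ad}. It says that the products $h_ih_j$ with $i\leq j$ and $j\neq i+1$ form a basis of $\Ext^2_{\mc{A}}(\F,\F)$, and that all linear relations among the triple products follow from
\[ h_ih_{i+1}=0,\qquad h_ih_{i+2}^2=0,\qquad h_i^2h_{i+2}=h_{i+1}^3. \]
To treat the two modules together we shift indices and write $\bar h_i=h_{i+\epsilon}$ for $i\geq-\epsilon$.

Let $(R_*,\partial)$ be a minimal free resolution of $\F$. Let $z_i\in R_1$ and $z_{ij}\in R_2$ be the generators dual to $\bar h_i$ and $\bar h_i\bar h_j$. If $y\in R_3$ and $\partial y=\sum a_{ij}z_{ij}$, then the coefficient of $Sq^{2^{l+\epsilon}}$ in $a_{ij}$, modulo decomposables, is $(\bar h_l\bar h_i\bar h_j)(y)$. The same rule describes $\partial:R_2\to R_1$.

Put $S^s=Sq^{2^\epsilon s}$. Then $S^sm_r=\binom rs m_{r+s}$, and all other squares vanish on $m_r$. Let $\wt(r)$ be the sum of the binary digits of $r$. We note two consequences.
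\begin{enumerate}
\item[(i)] If $m_{r'}\neq0$ lies in $\mc{A}m_r$, then $\wt(r')\leq\wt(r)$.
\item[(ii)] No decomposable operation carries $m_r$ to $m_{r'}\neq0$ if $r'-r\leq2$, or if $(r,r')$ is $(2^j,2^{j+1})$, $(7,11)$ or $(15,23)$.
\end{enumerate}
The first case of (ii) holds because $S^1S^1m_r=0$. The other cases follow from (i), as no integer strictly between $r$ and $r'$ has their common weight.

An element of $U$ is represented by a cocycle $c:R_2\to H$ which lowers degrees by $2$ and vanishes on the generator dual to $h_1^2$. Write
\[ c(z_{ij})=c_{ij}\,m_{2^i+2^j-1}\qquad(i\geq0). \]
For $\epsilon=1$ there are also the values $c(z_{-1,j})=c_{-1,j}\,x^{2^{j+1}-1}$ for $j\geq1$, and we have $c_{00}=0$. All other values vanish. We set $c_{ij}=0$ whenever the generator or its target is absent.

For $j\geq2$ consider the $1$-cochain with $z_j\mapsto m_{2^j-1}$ and $z_l\mapsto0$ for $l\neq j$. By minimality its coboundary vanishes on $z_{il}$ for $l<j$. The coboundary sends $z_{02}$ to $m_4$ if $j=2$, and sends $z_{1j}$ to $m_{2^j+1}$ if $j\geq3$. Adding these coboundaries in order of increasing $j$, we may assume that $c$ is \emph{normalised}:
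\[ c_{02}=0,\qquad c_{1j}=0\quad(j\geq3). \]

Suppose that $c\neq0$, and let $j$ be minimal such that $c_{ij}\neq0$ for some $i$. We evaluate $c(\partial y)=0$ on suitable $y\in R_3$. By minimality of the resolution, only generators of degree less than that of $y$ contribute.

\smallskip
(a) \emph{$c_{-1,j}=0$.} Only the case $\epsilon=1$, $j\geq1$ needs proof. Take $y$ with $(\bar h_{-1}^2\bar h_j)(y)=1$. This gives $Sq^1c(z_{-1,j})=0$. Since $D$ is even, $Sq^1$ is injective in odd degrees.

\smallskip
(b) \emph{If $2\leq i\leq j-2$ and $2^i+2^j\leq d$, then $c_{ij}=0$.} We use induction on $i$. Take $y$ with $(\bar h_0\bar h_i\bar h_j)(y)=1$. The generator $z_{0j}$ does not contribute, by (i), and $c$ vanishes on the other generators of degree less than that of $z_{ij}$. So $c(\partial y)=c_{ij}\,m_{2^i+2^j}$.

\smallskip
(c) \emph{If $j\geq1$ and $2^{j+1}\leq d$, then $c_{-1,j+1}=0$. If also $j\geq3$, then $c_{0j}=c_{jj}$.} Let $y$ range over the elements in the degree of $\bar h_0\bar h_j^2$. By (a), (b) and (ii), the equations $c(\partial y)=0$ say that
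\[ (c_{0j}+c_{jj})\,\bar h_0\bar h_j^2+c_{-1,j+1}\,\bar h_{-1}^2\bar h_{j+1}=0. \]
The product $\bar h_{-1}^2\bar h_{j+1}$ is non-zero and differs from $\bar h_0\bar h_j^2$. The latter is non-zero for $j\geq3$.

\smallskip
(d) \emph{If $d>\max E_{j+1}$, then $c_{jj}=0$.} Take $y$ on which the product in the following table has the value $1$.
\[
\begin{array}{c|cccc}
j&0&1\text{ or }j\geq4&2&3\\\hline
\text{product}\rule{0pt}{14pt}&\bar h_0^3&\bar h_1\bar h_j^2&\bar h_2^3&\bar h_3^3\\
r'&2&2^{j+1}+1&11&23
\end{array}
\]
In each case $r'=1+\max E_{j+1}\leq d$. By (ii) the generator $z_{jj}$ contributes $c_{jj}m_{r'}$ to $c(\partial y)$. No other generator contributes. This is clear for $j=0$, which occurs only when $\epsilon=2$. For $j\geq1$, by (a), (b), (c) and the normalisation, the only candidates are $z_{0j}$, $z_{0,j+1}$ and, when $j=3$, the generator $z_{24}$ with target $m_{19}$. All of these are excluded by (i).

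\smallskip
If $d\geq2^{j+1}$, then (a), (b), (c) and the choice of $j$ force $c_{jj}=1$. Together with (a) and (d) this shows that
\[ 2^j\leq d\leq\max E_{j+1}. \]
Suppose that $d<2^{j+1}-1$. Then the only coefficients which can be non-zero are $c_{0j}$ and, if $d=2^i+2^j-1$ with $2\leq i\leq j-2$, the coefficient $c_{ij}$. The classes $m_{2^j}$ and $m_d$ are annihilated by all operations of positive degree, and $c$ represents
\[ c_{0j}\,\bar h_0\bar h_j\,m_{2^j}+c_{ij}\,\bar h_i\bar h_j\,m_d. \]
Since $D\leq2^{j+\epsilon+1}-4$, this class is $D$-negligible. If instead $d\geq2^{j+1}-1$, then $d\in E_{j+1}$. This proves the first statement.

Finally let $d\in E_l$ with $d\geq2^l$. Then $j=l-1$ or $j=l$. In the first case $c_{l-1,l-1}=1$. In the second case $d<2^{j+1}-1$, so the class of $c$ is $D$-negligible. The normalised cocycles form a vector space which maps onto $U$, and those with $c_{l-1,l-1}=0$ form a subspace of index at most $2$. This proves the second statement.
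\end{proof}

\end{document}
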